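\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Eet}{E^{\mathrm{\acute{e}tale}}}
\newcommand{\tot}{\mathrm{tot}0}

\title{N\'eron models of Jacobians by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poiret proved that the Jacobian of a smooth curve with nodal reduction over an excellent smooth-factorial scheme has a N\'eron model, and related it to the Picard spaces of the nodal models. We give a short proof of the whole theorem, without the excellence hypothesis. We fix one nodal model, show that locally on the base its Weil divisors are Cartier up to finitely many explicit sections, and obtain the N\'eron model as a single pushout. The same pushout applies to abelian schemes with semi-abelian reduction over a normal base.
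\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{N\'eron models}

Let $U$ be a schematically dense open subscheme of a scheme $S$. An abelian scheme $J/U$ need not extend to an abelian scheme over $S$, so one looks instead for a smooth model to which its points extend. A \emph{N\'eron model} of $J$ is a smooth algebraic space $N/S$, with an identification $N_U=J$, such that the restriction map
\[
N(T)\longrightarrow J(T_U)
\]
is bijective for every smooth algebraic space $T/S$. By descent, it is enough to test this on schemes $T$. The property determines $N$ up to a unique isomorphism. As in \cite{Poi}, we do not ask that $N$ be separated or quasicompact. Existence over Dedekind schemes is N\'eron's theorem \cite{Ner}; for Jacobians, Raynaud described $N$ by means of the Picard functor of a regular model \cite[Section~9.5]{BLR}.

\subsection{Earlier constructions}

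Let $J$ be the Jacobian of a smooth curve $X_U/U$ extending to a nodal curve $X/S$. When $\dim S>1$, David Holmes \cite{Hol} found a combinatorial obstruction to the existence of a separated N\'eron model, and Giulio Orecchia \cite{Ore} gave a criterion for discriminants with normal crossings. If separatedness is not required, there are two general existence theorems. Holmes, Molcho, Orecchia and Poiret \cite{HMOP} use the logarithmic Jacobian to treat log curves over a log regular base. Thibault Poiret \cite[Theorem~7.6]{Poi} allows any discriminant, over an excellent smooth-factorial base. The second theorem is our subject, and Poiret's is the only proof of it that we know.

That proof enlarges the Picard space by changing the curve. Sections through the nodes are blown up until the total space is locally factorial along a given fibre. The result need not work for the \'etale neighbourhoods of nearby fibres \cite[Example~5.14]{Poi}. One must therefore classify the blow-ups, compare their Picard spaces, stratify $S$, and glue by induction on the strata.

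We keep the curve fixed, and use the sections through the nodes to \emph{translate} its Picard space. All translates can be glued at once by a pushout, which involves no choices. The blow-ups, the dual graphs, the stratification and the induction are then unnecessary. We never pass to a completion, so excellence is not needed either.

Gluing translates is an old idea: it is how one builds the N\'eron model of $\mathbb G_m$ \cite[Section~10.1]{BLR}, and Yoon-Joo Kim \cite{Kim} has used it over higher-dimensional bases for Lagrangian fibrations. Representing the group of components by an espace \'etal\'e is done in \cite{HMOP}. Three of our lemmas have counterparts in \cite{Poi}; we indicate them below and prove them in full. In particular, Lemma~\ref{lem:henselization} adapts an argument which is credited there to Ofer Gabber.

\subsection{Notation}

\begin{itemize}
\item Algebraic spaces are those of \cite{Stacks}. Groups are commutative and written additively. For $T$ over $S$, we put $T_U=T\times_S U$.
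\item The strict henselization of $S$ at a geometric point $s$ is $\O^{\et}_{S,s}$.
\item A scheme is \emph{smooth-factorial} if all local rings of all smooth schemes over it are unique factorization domains. Regular schemes are smooth-factorial, and smooth-factorial schemes are normal.
\item \emph{Nodal curves} are proper, flat and finitely presented. Their geometric fibres are connected curves whose only singularities are ordinary double points.
\item For $E$ locally of finite presentation over $S$, we write $\Eet$ for the largest open subspace of $E$ which is \'etale over $S$.
\end{itemize}

\subsection{Plan of the paper, main results}

In Section~\ref{sec:groups}, we give a criterion for the translates of a group model to form a N\'eron model. Section~\ref{sec:algebra} contains two lemmas of commutative algebra. In Section~\ref{sec:curves}, we find generators for the Weil divisors of a nodal curve modulo its Cartier divisors. In Section~\ref{sec:jacobians}, we deduce the following statement, which for excellent $S$ is \cite[Theorem~7.6]{Poi}.

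\begin{thm}[\textit{cf.} Theorem~\ref{thm:main}]
Let $U$ be a dense open of a locally Noetherian smooth-factorial scheme $S$, and let $J$ be the Jacobian of a smooth $U$-curve with nodal reduction over $S$. Then $J$ has a N\'eron model $N$. Each nodal model $X$ gives an open subgroup $\pic^{\tot}_{X/S}/\Eet$ of $N$, where $E$ is the closure of the unit section. If a nodal model over an \'etale neighbourhood of a geometric point $s$ has prime thicknesses at $s$, then every $\O^{\et}_{S,s}$-point of $N$ comes from its Picard space.
\end{thm}

We do not discuss the separatedness criterion of \cite{Poi}, which is a separate result. In the last subsection, on which nothing else depends, we apply the same construction to all abelian schemes with semi-abelian reduction over a normal base.

\section{Generalities about group models}\label{sec:groups}

In this section, $S$ is locally Noetherian and $U\subset S$ is a schematically dense open.

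\subsection{\'Etale group spaces}

We use two standard facts on algebraic spaces.
\begin{itemize}
\item Every sheaf $F$ on the small \'etale site of $S$ is represented by an algebraic space \'etale over $S$, its \emph{espace \'etal\'e} \cite[VII.1.8]{Art}. It is obtained by taking one copy of $V$ for each affine \'etale $V\to S$ and each $c\in F(V)$, and gluing along the opens of $V\times_S V'$ where $c=c'$. A morphism from it to an $S$-space $Q$ is thus the same as a map of sheaves from $F$ to $V\mapsto Q(V)$.
\item If $H\to G$ is a monomorphism of $S$-group spaces and $H/S$ is \'etale, then $G/H$ is an algebraic space and $G\to G/H$ is an $H$-torsor \cite[Tag~06PH]{Stacks}. In particular, this map is \'etale and surjective, and $G/H$ is smooth if $G$ is.
\end{itemize}

\begin{lem}[\textit{cf.} {\cite[Corollary~2.10]{Poi}}]\label{lem:E}
Let $P$ be a smooth $S$-group space with an $S$-separated open subgroup $P^0$ such that $P^0_U=P_U$. Let $E$ be the schematic closure of the unit section in $P$. Then $\Eet$ is a subgroup of $P$, trivial over $U$. For $Q=P/\Eet$ and any smooth $T\to S$, the map $Q(T)\to Q(T_U)$ is injective.
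\end{lem}

\begin{proof}
We claim that $\Eet(T)=\ker(P(T)\to P(T_U))$ for $T$ smooth over $S$. Since $P_U$ is separated, $E_U$ is the unit section, which gives one inclusion. Conversely, let $b\in P(T)$ vanish on $T_U$. By flatness, $T_U$ is schematically dense in $T$ and $E_T$ is the schematic closure of $0(T_U)=b(T_U)$ in $P_T$. The open subspace $b+P^0_T$ is separated over $T$, so $b(T)$ is closed in it. Hence $E_T\cap(b+P^0_T)=b(T)$, and $E_T\to T$ is \'etale along $b$. The \'etale locus commutes with flat base change, so $b\in\Eet(T)$.

The claim for $T=S$ and $T=\Eet\times_S\Eet$ shows that $\Eet$ is a subgroup. Injectivity also follows from the claim, because points of $Q$ lift to $P$ \'etale-locally.
\end{proof}

\subsection{Gluing translates}

\begin{prop}\label{prop:criterion}
Let $Q$ be a smooth $S$-group space. Assume that for every smooth $S$-scheme $T$:
\begin{enumerate}[label=\textup{(\alph*)}]
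\item The map $Q(T)\to Q(T_U)$ is injective.
\item \'Etale-locally on $T$, every $a\in Q(T_U)$ can be written $q|_{T_U}+h^*c$, where $q\in Q(T)$, where $h\colon T\to V$ is an $S$-morphism to an \'etale $S$-scheme, and where $c\in Q(V_U)$.
\end{enumerate}
Then $Q_U$ has a N\'eron model, which contains $Q$ as an open subgroup.
\end{prop}

\begin{proof}
Let $\Lambda_0$ and $\Lambda$ be the espaces \'etal\'es of the sheaves $V\mapsto Q(V)$ and $V\mapsto Q(V_U)$. We have a tautological homomorphism $\epsilon\colon\Lambda_0\to Q$ and a restriction homomorphism $\iota\colon\Lambda_0\to\Lambda$. The latter is a monomorphism by (a), and an isomorphism over $U$. Form the pushout
\[
N=(Q\times_S\Lambda)/\Lambda_0,
\]
where $\Lambda_0$ is embedded by $(\epsilon,-\iota)$. This is a smooth $S$-group space. The map $Q\to N$ is \'etale, since the zero section of $\Lambda$ and the quotient map are. It is a monomorphism because $\iota$ is, so it is an open immersion. Over $U$, it is an isomorphism.

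For $V$ \'etale over $S$ and $c\in Q(V_U)=\Lambda(V)$, let $\tilde c\in N(V)$ be the class of $(0,c)$. By construction, if $c$ is the restriction of $q\in Q(V)$, then $\tilde c=q$. Applying this over $V_U$, we see that $\tilde c$ always extends $c$.

Let $T$ be a smooth $S$-scheme, and let $n\in N(T)$ vanish on $T_U$. To show that $n=0$, we may work \'etale-locally on $T$. We can then lift $n$ to $Q\times_S\Lambda$ and write $n=q+h^*\tilde c$, with $q,h,c$ as in (b). The map $h\colon T\to V$ is smooth. After replacing $V$ by an \'etale cover of $h(T)$, and $T$ by its base change, we may assume that $h$ has a section $\sigma$. Pulling back $q|_{T_U}+h^*c=0$ by $\sigma$ shows that $c$ is the restriction of $-\sigma^*q\in Q(V)$. Thus $\tilde c\in Q(V)$, so $n\in Q(T)$, and $n=0$ by (a).

Finally, by (b), any $a\in Q(T_U)$ extends \'etale-locally on $T$, namely to $q+h^*\tilde c$. These extensions agree on overlaps by the injectivity just proved, so they glue.
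\end{proof}

\section{Factoriality and primality under base change}\label{sec:algebra}

\begin{lem}\label{lem:limit}
Let $B$ be a Noetherian ring with smooth-factorial spectrum, and let $A$ be a Noetherian filtered colimit of \'etale $B$-algebras. Then $\spec A$ is smooth-factorial.
\end{lem}

\begin{proof}
A smooth $A$-algebra descends to a finite stage of the colimit. Each of its local rings $C$ is therefore a Noetherian filtered colimit of unique factorization domains $C_i$ along flat maps. A height one prime $\q\subset C$ is finitely generated, so it is generated by $\q\cap C_i$ for some $i$. By going-down, $\q\cap C_i$ has height at most one, so it is principal.
\end{proof}

\begin{lem}[\textit{cf.} {\cite[Corollary~4.11]{Poi}}]\label{lem:prime}
Let $T\to S$ be smooth, and let $t$ be a geometric point of $T$ with image $s$. Every prime element $p$ of $R=\O^{\et}_{S,s}$ remains prime in $R'=\O^{\et}_{T,t}$.
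\end{lem}

\begin{proof}
Let $C$ be the normalization of $R/(p)$. As a domain which is integral over a henselian local ring, $C$ is local. Its residue field is purely inseparable over that of $R$, which is separably closed. Hence the integral $R'$-algebra $C'=C\otimes_R R'$ has a single point in its closed fibre, so it is local. It is also normal, as a filtered colimit of smooth $C$-algebras. Thus $C'$ is a domain, and it contains $R'/(p)$ by flatness.
\end{proof}

\section{Sections and divisors of nodal curves}\label{sec:curves}

In this section, $(R,\m,k)$ is a strictly henselian Noetherian local ring with smooth-factorial spectrum, and $X/R$ is a nodal curve with smooth generic fibre. A \emph{node} is a singular point of the closed fibre $X_k$.

\subsection{Sections through the nodes}

Near a singular point of a fibre, a nodal curve is given \'etale-locally by an equation $uv=\Delta$, with $\Delta$ a function on the base \cite[Tag~0CBY]{Stacks}. So each node $x$ is $k$-rational, and we can fix an $R$-isomorphism between the henselization $A_x$ of $\O_{X,x}$ and the henselization of
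\[
B_x=R[u,v]/(uv-\Delta_x)
\]
at $(\m,u,v)$, for some $\Delta_x\in\m$. We have $\Delta_x\neq0$ because the generic fibre is smooth. The ideal $(\Delta_x)$ is the \emph{thickness} of $x$; on completing, one recovers the definition used in \cite{Poi}.

The schemes $X$ and $\spec B_x$ are normal by Serre's criterion. Indeed, their smooth loci over $R$ are normal. Any other point is a closed point of a reduced one-dimensional fibre over a non-generic point of $\spec R$, so it has depth at least $2$ by flatness. It follows that $A_x$ is normal too. We write $\Cl$ for the group of Weil divisor classes.

\begin{defi}
Fix one representative $p$ of each prime factor of $\Delta_x$. If $\Delta_x/p\in\m$, then $(u,v)\mapsto(p,\Delta_x/p)$ defines a local homomorphism $A_x\to R$, hence a section $\sigma_{x,p}$ of $X/R$ through $x$. We call the $\sigma_{x,p}$ the \emph{basic sections} of $X$.
\end{defi}

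There are finitely many basic sections, and none passes through a node of prime thickness. We view $\sigma_{x,p}$ as a prime divisor on $X$; it meets $X_k$ only at $x$.

\subsection{The class group of a node}

Fix a node $x$, and omit it from the notation.

\begin{lem}\label{lem:henselization}
The pull-back map $\Cl(B)\to\Cl(A)$ is surjective.
\end{lem}

\begin{proof}
The closed fibre of $\spec A\to\spec R$ consists of the closed point and the generic points $\eta_1,\eta_2$ of the two branches. Both $\eta_i$ lie in $\spec A[1/(u+v)]$, which is locally factorial by Lemma~\ref{lem:limit}, since $B[1/(u+v)]$ is smooth over $R$. The semilocal ring of $A$ at $\{\eta_1,\eta_2\}$ therefore has trivial class group. Hence $\Cl(A)$ is generated by the height one primes $\q$ such that $V(\q)$ contains neither $\eta_i$.

We show that such a $\q$ comes from $B$, following Gabber's argument in \cite[Lemma~6.2]{Poi}. Since $\q$ is finitely generated, $A/\q$ is the henselization of a finite type $R$-algebra at a point of its closed fibre, and this point is isolated in the fibre. As $R$ is henselian, $A/\q$ is finite over $R$ \cite[18.5.11]{EGA}. The ring $B$ surjects onto every Artinian quotient of $A$, in particular onto $A/(\q+\m A)$. By Nakayama's lemma over $R$, it surjects onto $A/\q$. Let $\p$ be the kernel. The local ring $B/\p=A/\q$ is henselian, so it equals its henselization $A/\p A$. Thus $\q=\p A$, and $\p$ has height one by flatness.
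\end{proof}

\begin{lem}\label{lem:generators}
The basic sections through $x$ generate $\Cl(A)$.
\end{lem}

\begin{proof}
The ring $B[1/u]=R[u,u^{-1}]$ is factorial. So $\Cl(B)$ is generated by the components of $V(u)=\spec (R/\Delta)[v]$, which are the divisors $V(u,p)$ for $p$ a prime factor of $\Delta$. From $B/(u-p)=R[v]/\bigl(p\,(v-\Delta/p)\bigr)$, we get
\[
\operatorname{div}(u-p)=V(u,p)+V(u-p,\;v-\Delta/p).
\]
Hence the divisors $V(u-p,\,v-\Delta/p)$ also generate $\Cl(B)$. Such a divisor pulls back to $\sigma_{x,p}$ on $\spec A$ if $\Delta/p\in\m$, and to zero otherwise. We conclude by Lemma~\ref{lem:henselization}.
\end{proof}

\subsection{Weil divisors modulo Cartier divisors}

\begin{prop}\label{prop:divisors}
Every Weil divisor $D$ on $X$ is the sum of a Cartier divisor and a $\mathbb Z$-linear combination of basic sections.
\end{prop}

\begin{proof}
For each node $x$, Lemma~\ref{lem:generators} gives a combination $D_x$ of basic sections through $x$ such that $D-D_x$ is principal on $\spec A_x$. By faithfully flat descent, $D-D_x$ is Cartier at $x$. Therefore $D-\sum_xD_x$ is Cartier at every node. It is Cartier at the other points of $X_k$, because the smooth locus of $X/R$ is locally factorial. Its non-Cartier locus is closed and misses $X_k$, so it is empty by properness.
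\end{proof}

\section{N\'eron models of Jacobians}\label{sec:jacobians}

Let $X/S$ be a nodal curve. By theorems of Artin and Deligne \cite[Theorems~8.3/1 and~9.4/1]{BLR}, $\pic_{X/S}$ is a smooth algebraic space over $S$, and its fibrewise identity component $\pic^0_{X/S}$ is an open subgroup which is a separated $S$-scheme with semi-abelian fibres. We write $\pic^{\tot}_{X/S}$ for the open and closed subgroup of classes of total degree $0$. It equals $\pic^0_{X/S}$ where $X/S$ is smooth.

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
Let $U$ be a dense open of a locally Noetherian smooth-factorial scheme $S$. Let $X_U/U$ be a smooth curve which extends to a nodal curve over $S$, and put $J=\pic^0_{X_U/U}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a N\'eron model $N/S$ of $J$.
\item Let $X/S$ be any nodal model of $X_U$, and let $E\subset\pic^{\tot}_{X/S}$ be the schematic closure of the unit section. The identity of $J$ extends to an open immersion $\pic^{\tot}_{X/S}/\Eet\to N$.
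\item Let $V\to S$ be \'etale, let $X/V$ be a nodal model of $X_U\times_S V$, and let $s$ be a geometric point of $V$ above which all nodes have prime thickness. Then every $\O^{\et}_{S,s}$-point of $N$ lifts along the canonical map $\pic^{\tot}_{X/V}\to N$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X$ be as in (2), and put $P=\pic^{\tot}_{X/S}$ and $Q=P/\Eet$. Since N\'eron models are unique, (1) and (2) both follow if $Q$ satisfies the hypotheses of Proposition~\ref{prop:criterion}. Lemma~\ref{lem:E} shows that $Q_U=J$ and that (a) holds.

For (b), let $T$ be a smooth $S$-scheme, let $a\in J(T_U)$, and let $t$ be a geometric point of $T$ with image $s$. Put $R=\O^{\et}_{S,s}$ and $R'=\O^{\et}_{T,t}$, and let $K'$ be the fraction field of $R'$. By Lemma~\ref{lem:limit}, Section~\ref{sec:curves} applies to $X_R$ and to $X_{R'}$. Let $\sigma_1,\dots,\sigma_r$ be the basic sections of $X_R$. The nodes of $X_{R'}$ correspond bijectively to those of $X_R$, and we use the same equations $uv=\Delta_x$ for them. By Lemma~\ref{lem:prime}, each $\Delta_x$ has the same prime factors in $R'$ as in $R$. So \emph{the basic sections of $X_{R'}$ are the base changes of the $\sigma_i$}.

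Since $R$ is strictly henselian, the smooth locus of $X_R$ has a section $\tau$, which is a Cartier divisor. In particular, $X_{K'}$ has a rational point, so $a_{K'}$ is the class of a divisor of degree $0$. Let $D$ be its closure in $X_{R'}$. By Proposition~\ref{prop:divisors}, we can write
\[
D=C+\sum_{i=1}^r n_i(\sigma_i-\tau)
\]
with $n_i\in\mathbb Z$ and $C$ Cartier. The line bundle $\O(C)$ has degree $0$ on the generic fibre, so it defines a point $q\in P(R')$.

As $X$ and $P$ are locally of finite presentation, the $\sigma_i$ and $\tau$ are defined over an \'etale neighbourhood $V$ of $s$, and $q$ is defined over a connected \'etale neighbourhood $T'$ of $t$ with a map of neighbourhoods $h\colon T'\to V$. The curve is smooth over $V_U$, so $\sum n_i(\sigma_i-\tau)$ defines a point $c\in J(V_U)$. The points $a$ and $q+h^*c$ of $J(T'_U)$ agree over $K'$. Since $T'_U$ is integral and $J/U$ is separated, they are equal. This proves (b), hence (1) and (2).

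In the situation of (3), put $R=\O^{\et}_{S,s}$, with fraction field $K$, and let $n\in N(R)$. As above, $n_K$ is the class of a divisor on $X_K$. There are no basic sections, so the closure of this divisor in $X_R$ is Cartier by Proposition~\ref{prop:divisors}. It gives an $R$-point of $\pic^{\tot}_{X/V}$ whose image $n'\in N(R)$ satisfies $n'_K=n_K$. Both $n$ and $n'$ are defined over a connected \'etale neighbourhood $V'$ of $s$. They agree on $V'_U$ because $J/U$ is separated, hence on $V'$ because $N$ is a N\'eron model.
\end{proof}

\begin{rem}
A thickness can be prime at $s$ and split in the strict henselization at a generization of $s$; this is what forces the stratification in \cite{Poi}. Here it only means that new basic sections appear on an \'etale neighbourhood of that generization. Condition (b) is checked one point at a time, and the sections found at different points never have to be compared.
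\end{rem}

\subsection{A complement: semi-abelian reduction}

With deeper input, Proposition~\ref{prop:criterion} gives existence in greater generality. We use three classical results.
\begin{itemize}
\item Over a discrete valuation ring, an abelian variety has a N\'eron model, and any semi-abelian model is its identity component \cite[1.3/2 and 7.4/3]{BLR}.
\item A scheme of finite type over a Noetherian scheme $S$, flat over an open $U$, has flat strict transform under some blow-up of $S$ centred outside $U$ \cite[I.5.2.2]{RG}.
\item A morphism of varieties $Y\times F\to G$, with $F$ complete, which contracts one fibre $\{y\}\times F$ contracts all of them \cite[\S4, Rigidity lemma]{Mum}.
\end{itemize}
The main step below is an extension property for pointed maps. We claim no priority for it: Simon Kaib and Annette Werner \cite{KW} establish a ``marked N\'eron mapping property'' for semi-abelian schemes over normal bases, and use it to construct N\'eron models over valuation rings.

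\begin{thm}\label{thm:semiabelian}
Let $U$ be a dense open of a normal locally Noetherian scheme $S$. Let $G$ be a smooth separated $S$-group scheme of finite type with semi-abelian fibres, such that $G_U$ is an abelian scheme. Then $G_U$ has a N\'eron model, which contains $G$ as an open subgroup.
\end{thm}

\begin{proof}
Condition (a) of Proposition~\ref{prop:criterion} holds by separatedness. For (b), let $a\in G(T_U)$, with $T$ and $S$ affine. \'Etale-locally on $S$, any connected component of a geometric fibre of $T$ is met by a section $\sigma$, and the union of the connected components of fibres that meet $\sigma$ is open \cite[15.6.5]{EGA}. So we may assume that $S$ is Noetherian and integral, and that $T/S$ is separated and of finite type, with a section $\sigma$ and geometrically connected fibres. After subtracting the pull-back of $c=\sigma^*a$, we have $\sigma^*a=0$. It suffices to show that $a$ now extends to $T$.

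Let $\Gamma\subset T\times_SG$ be the closure of the graph of $a$. Choose a blow-up $S'\to S$, centred outside $U$, for which the strict transform $\Gamma'$ is flat. Let $Z\to S'$ be a dominant map from the spectrum of a discrete valuation ring. Then $a$ induces a map from $T_Z$ to the N\'eron model over $Z$. This map vanishes along $\sigma$ and the fibres of $T_Z$ are connected, so it lands in $G_Z$. Its graph and $\Gamma'_Z$ are $Z$-flat closed subschemes of $(T\times_SG)_Z$ with the same generic fibre, so they coincide. Every non-generic point of $S'$ is in the image of such a $Z$. Hence $\Gamma'\to T_{S'}$ is an isomorphism on all fibres over $S'$, and by flatness it is an isomorphism \cite[17.9.5]{EGA}. We obtain an extension $a'\colon T_{S'}\to G$ of $a$ which vanishes along $\sigma$.

Let $y$ be a point of $T$ with values in an algebraically closed field, let $s$ be its image in $S$, and put $F=S'_s$. Since $S$ is normal, $F$ is connected. The map $a'$ contracts $\{\sigma(s)\}\times F$. By the rigidity lemma, applied to each irreducible component of $F$, it contracts $\{y\}\times F$. Now $\Gamma$ is the image of the proper $T$-scheme $T_{S'}$, so $\Gamma\to T$ is proper, with finite fibres. It is birational and $T$ is normal, so it is an isomorphism.
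\end{proof}

Taking $G=\pic^0_{X/S}$ shows that part (1) of Theorem~\ref{thm:main} holds over every normal locally Noetherian base. This includes the existence statement of \cite{HMOP}, though not the modular description given there.

\end{document}
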